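# CUMIN: A Near-Optimal Peeling Scheme for Learning Hidden Hypergraphs and Monotone DNF

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning a hidden hypergraph is the version of group testing in which the defectives are *sets* of items. There are $n$ vertices and at most $s$ unknown edges, each of size at most $r$, and a query reports whether a chosen set contains an edge. Equivalently, one learns a monotone DNF from membership queries. Apart from the term $sr\log n$, the known upper and lower bounds differ by a factor exponential in $s$ when $r\ge s$, and by roughly $r^{r/2}$ when $r\le s$. Abasi, Bshouty and Mazzawi asked in 2014 for these gaps to be closed.

We present CUMIN (**C**overing **U**nknown **M**onomials with **IN**dependent sets), a peeling scheme that closes both gaps, up to a logarithmic factor, unless $r$ and $s$ are of the same order. Let $m=s-1$. For $r\ge5m$, CUMIN asks $sr\log_2n+O(\Phi_1)$ queries, where $\Phi_1$ is the largest product of $m$ positive integers with sum $m+r$. For $m\ge5000r$, it asks $sr\log_2n+O(\Phi_2\log s)$ queries, for an explicit $\Phi_2=(\sqrt{2m/r}+O(1))^r$. Every algorithm needs $\Omega(\Phi_1)$ and $\Omega(\Phi_2)$ queries, respectively.

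## 1 Introduction

In many screening experiments, an effect is caused by a combination of items. A test tube reacts, for example, exactly when it holds all the ingredients of some reaction. The combinations form a hidden hypergraph, and the goal is to identify it with few experiments. The problem appears in pooling design as group testing for complexes [1], and in learning theory as exact learning of monotone DNF [2].

### 1.1 Our Contributions

A related design is the SAFFRON scheme of Lee, Pedarsani and Ramchandran [3] for ordinary group testing. It places items in random bins and reads the index of an isolated defective from a binary signature. It then *peels*. A known defective cannot be subtracted from an OR, but the tests that avoid it can still expose a new one.

For hypergraphs, peeling becomes the expensive step. To avoid a known edge, a test must omit one of its vertices, and that vertex may belong to the edge we seek. Our main technical contribution is a random bin that avoids all known edges and retains any unknown edge with essentially the best possible probability. It gives the following results.

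1. For $r\ge5(s-1)$, we determine the randomized query complexity up to an absolute constant factor.
2. For $s-1\ge5000r$, we determine it up to a factor $O(\log s)$.
3. For all $r<s$, we reduce the gap to $2^{O(r)}s^2$.
4. In the first two ranges, a deterministic variant is within a factor $O(r\log s)$ of optimal.

### 1.2 Related Works

The closest work is that of Abasi, Bshouty and Mazzawi [4], whose final section poses the problem we address. The table compares randomized bounds, omitting the additive term $O(sr\log n)$.

| | Lower bound [4, 5] | Upper bound [4] | This paper, in the ranges above |
|---|---|---|---|
| $r>s$ | $(r/s)^{s-1}$ | $\sqrt s\,e^s(1+r/s)^s\log r$ | $\Phi_1\le(1+\frac r{s-1})^{s-1}$ |
| $r\le s$ | $(2s/r)^{r/2}$ | $(cs)^{r/2+O(1)}$ | $\Phi_2\log s$ |

Our lower bounds use the constructions of [4] and of Angluin and Chen [5], with the component sizes balanced. The upper bounds are the new part.

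Angluin and Chen [6] introduced *independent covering families*, which are collections of tests that avoid the known edges. They obtain $2^{O((1+\Delta/2)r)}s^{1+\Delta/2}\,\mathrm{polylog}\,n$ queries when edge sizes differ by at most $\Delta$. For unrestricted sizes, the first factor is $2^{O(r^2)}$. D'yachkov et al. [7] obtain the leading term $sr\log_2n$ for fixed $s$ and $r$. Polynomial bounds are known for hypermatchings and low-degree near-uniform hypergraphs [8], and for finding one edge of minimum weight [9].

Several of our tools have earlier sources. Hashing variables into few groups is standard in attribute-efficient learning [10], and branching on frequent variables is used in [4]. Our potential argument resembles measure-and-conquer analysis [11]. The square-root degree weights in Section 4.2 are suggested by bounds on the spectral radius of a graph [12, 13]. The extremal role of disjoint cliques goes back to Moon and Moser [14].

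### 1.3 Paper Organization

Section 2 defines the problem. Section 3 describes the scheme and gives a basic bin design. Section 4 gives the two sharp designs and proves the main theorem. Section 5 lists what remains open.

## 2 Hypergraph Learning Problem and Overview of the Main Results

The hidden hypergraph $H$ consists of at most $s$ nonempty subsets of $[n]$, each of size at most $r$. No edge contains another, since the larger one would be undetectable. A query $S\subseteq[n]$ is *positive* if it contains an edge and *negative* otherwise. Queries may be adaptive.

Let $Q(n,s,r)$ be the least worst-case number of queries of a randomized algorithm that outputs $H$ with probability at least $2/3$, for every $H$. We assume $s,r\ge3$ and $n\ge sr$; graphs are treated in [5]. We write $m=s-1$, the largest number of edges that can be known while one is still missing.

**Theorem 2.1 (informal).** *Unless $r$ and $s$ are of the same order, the hardest hypergraphs to learn consist of disjoint edges or disjoint cliques, together with one extra edge. CUMIN learns every hypergraph with $sr\log_2n$ queries plus at most $O(\log s)$ times the number that these instances require.*

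The following notation is used throughout.

| Notation | Definition |
|---|---|
| $t,\ \Phi_1$ | Write $r=(t-1)m+x$ with integers $t$ and $0\le x<m$. Then $\Phi_1=t^{m-x}(t+1)^x$. |
| $\kappa,\ k$ | $\kappa>1$ solves $\kappa(\kappa-1)/2=m/r$, and $k=\lfloor\kappa\rfloor$. |
| $\Phi_2$ | Write $m=r\binom k2+\xi k$ with real $0\le\xi<r$. Then $\Phi_2=k^{r-\xi}(k+1)^\xi$. |
| $K$ | The family of known edges. |

Running times count real arithmetic at unit cost.

## 3 The CUMIN Scheme: Main Idea

CUMIN first hashes the vertices into groups. It then learns the hypergraph on the groups by peeling: it draws a bin containing no known edge, queries it, and extracts a new edge if the answer is positive. Finally, it identifies the vertices within their groups.

### 3.1 Resolving Singletons

Call a vertex *relevant* if it lies in an edge. A group with exactly one relevant vertex is a singleton, and the binary signature of [3] reveals that vertex.

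**Lemma 3.1.** *Suppose that $q$ queries suffice on $5(sr)^2$ vertices, with failure probability at most $1/5$. Then $Q(n,s,r)\le q+sr\lceil\log_2n\rceil$.*

*Proof.* Assign the vertices independently and uniformly to $5(sr)^2$ groups, and query a set of groups by querying its union. The answers are those of a hypergraph on the groups with at most $s$ edges of size at most $r$. With probability at least $9/10$, no two relevant vertices share a group, and its edges form a copy of $H$. Learn this copy.

For each relevant group $G$, fix a learned edge containing it. For each bit position, query the other groups of that edge together with those $v\in G$ for which $v-1$ has a one in that position. Only one edge of $H$ can lie in this query, so the answer is the corresponding bit for the relevant vertex of $G$. The total failure probability is at most $3/10$. ∎

We also use the standard way of extracting an edge [4, 6].

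**Lemma 3.2.** *An edge inside a positive set of at most $N$ vertices can be found with $O(r\log N)$ queries.*

*Proof.* Start with $C=\emptyset$ and a list of the vertices. While $C$ is negative, use binary search to find the shortest prefix whose union with $C$ is positive. Move its last vertex to $C$, and replace the list by the rest of the prefix. The union of $C$ and the list stays positive, and every edge in this union contains $C$. Hence $C$ is an edge after at most $r$ steps. ∎

### 3.2 Peeling the Known Edges

Let $K$ be a list of nonempty subsets of a finite vertex set. A set is *independent* if it contains no member of $K$. If $K\subseteq H$, every unknown edge is independent.

Call a pair $(z,a)$ with $0<z<1<a$ *admissible* if, for every $K$, one can sample in polynomial time an independent set $I$ such that

$$\Pr(X\subseteq I)\ge z^{|X|}a^{-|K|}\qquad\text{for every independent }X.\tag{1}$$

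The set $I$ is our bin, and we build it by a sequence of moves.

A *move* $(A,D)$ consists of disjoint vertex sets, not both empty, with $A$ independent. It puts $A$ in the bin and discards $D$. The residual hypergraph on the remaining vertices is obtained by deleting the edges that meet $D$ and removing $A$ from the others. Adding $A$ to a residual independent set gives an independent set of $K$.

A set $X$ *survives* the move if $X\cap D=\emptyset$ and $X\cup A$ is independent. In that case $X\setminus A$ is independent in the residual hypergraph, and the *gain* of the move for $X$ is

$$z^{-|X\cap A|}\,a^{\#\{\text{edges meeting }D\}}.$$

Otherwise the gain is zero. A *rule* assigns nonnegative weights to moves. It is *valid* if the weights sum to at most $1$ and the weighted sum of the gains is at least $1$ for every independent $X$.

Call $K$ *reduced* if its edges are distinct, have size at least two, do not contain one another, and cover all vertices.

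**Lemma 3.3.** *If a valid rule can be computed in polynomial time for every nonempty reduced $K$, then $(z,a)$ is admissible.*

*Proof.* We use induction on the number of vertices; the case of no vertices is trivial. First reduce $K$ by repeating three steps:

- delete an edge that repeats or contains another;
- discard a vertex that forms an edge by itself;
- put an isolated vertex in the bin.

Every independent $X$ survives these steps, and the right side of (1) does not decrease.

If vertices remain, choose a move with probability proportional to its weight and recurse. Each probability is at least the corresponding weight. By induction, $\Pr(X\subseteq I)$ is at least $z^{|X|}a^{-|K|}$ times the weighted sum of the gains. ∎

Fix a vertex $u$ of a reduced $K$. Let $d$ be its degree, let $N(u)=\{v:\{u,v\}\in K\}$, and let $h$ be the number of edges meeting $N(u)$. We need three kinds of moves.

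| Move | $(A,D)$ | Guaranteed gain |
|---|---|---|
| Keep $u$ | $(\{u\},N(u))$ | $a^h/z$ if $u\in X$; $a^h$ if $u\notin X$ and $X\cup\{u\}$ is independent |
| Drop $u$ | $(\emptyset,\{u\})$ | $a^d$ if $u\notin X$ |
| Guess an edge $E\ni u$ | $(E\setminus\{u\},\{u\})$ | $a^dz^{1-\lvert E\rvert}$ if $E\setminus\{u\}\subseteq X$ |

The guess moves compensate for the cases in which keeping $u$ would destroy $X$.

**Rule 1.** Keep $u$ with weight $z$, drop it with weight $(1-z)a^{-d}$, and guess each $E\ni u$ with weight $z^{|E|}a^{-d}$.

If $u\in X$, keeping contributes at least $1$. Otherwise dropping contributes $1-z$, and either keeping or some guess contributes at least $z$. Summing the weights shows that the rule is valid if

$$\sum_{E\ni u}z^{|E|}\le(1-z)(a^d-1).\tag{2}$$

**Rule 2.** Keep $u$ with weight $z$ and drop it with weight $a^{-d}$.

One of these moves always contributes at least $1$, so the rule is valid if $a^{-d}\le1-z$.

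**Lemma 3.4.** *The pair $\bigl(z,\,1+z^2/(1-z)\bigr)$ is admissible for every $z\in(0,1)$. For $z=1/\kappa$, it satisfies $a^mz^{-r}\le(\sqrt e\,\kappa)^r$.*

*Proof.* The left side of (2) is at most $dz^2=d(1-z)(a-1)\le(1-z)(a^d-1)$. Thus Rule 1 is valid at every vertex. For $z=1/\kappa$ we have $a=1+r/(2m)$, so $a^m\le e^{r/2}$. ∎

### 3.3 Example

Let $K=\{\{1,2,3\},\{1,2,4\},\{3,4\}\}$. Its maximal independent sets are the five pairs other than $\{3,4\}$. Take $z=1/2$ and $a=3/2$.

At vertex $1$, Rule 1 gives weight $1/2$ to keeping, $2/9$ to dropping, and $1/18$ to each of the two guesses. The total weight is $5/6$. The set $X=\{2,3\}$ does not survive if vertex $1$ is kept. Dropping contributes $\frac29\cdot\frac94=\frac12$, and guessing $\{1,2,3\}$ supplies the remaining $\frac1{18}\cdot\frac94\cdot4=\frac12$.

## 4 Main Results

**Theorem 4.1.** *Let $s,r\ge3$, $n\ge sr$, $m=s-1$ and $Q=Q(n,s,r)$. The following bounds hold with absolute implied constants.*

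1. *If $r\ge5m$, then $\ \Phi_1/3\le Q\le sr\log_2n+O(\Phi_1)$.*
2. *If $m\ge5000r$, then $\ \Phi_2/6\le Q\le sr\log_2n+O(\Phi_2\log s)$.*
3. *If $m\ge r$, then $\ \lfloor\kappa\rfloor^r/3\le Q\le sr\log_2n+O\bigl(s^2(\sqrt e\,\kappa)^r\bigr)$.*

*In all cases $Q\ge sr\log_2\lfloor n/(sr)\rfloor-1$. The algorithms spend time polynomial in $n$ per query.*

For $n\ge(sr)^2$, the first part therefore gives $Q=\Theta(\Phi_1+sr\log n)$, and the second is tight up to $O(\log s)$. We construct the two bin designs and then prove the theorem.

### 4.1 Bins for Few Large Edges

**Lemma 4.2.** *For every integer $t\ge6$, the pair $z=t/(t+1)$, $a=tz^{t-1}$ is admissible, and $a>2$.*

*Proof.* We have $a=(t+1)z^t$ and $a^2\ge t+1$. Indeed, $a>2.77$ for $t=6$, while for $t\ge7$ we have $a>(t+1)/e$ and $t+1>e^2$. Thus $a^{-2}\le1-z$, and Rule 2 is valid at any vertex of degree at least two.

If there is no such vertex, the edges are disjoint. Take an edge $E$ of size $\ell$, and give weight $1/\ell$ to each move $(E\setminus\{u\},\{u\})$ with $u\in E$. If $|X\cap E|=j$, then $j\le\ell-1$ and $X$ survives $\ell-j$ of these moves. The weighted gain is

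$$az^{-j}(\ell-j)/\ell.$$

This is log-concave in $j$, so it suffices to check the endpoints. At $j=0$ it equals $a$. At $j=\ell-1$ it equals $a/(\ell z^{\ell-1})$, which is at least $1$ because $\ell z^{\ell-1}$ attains its maximum over the positive integers at $\ell=t$. ∎

### 4.2 Bins for Many Small Edges

Lemma 3.4 loses a factor of about $e^{r/2}$ on disjoint cliques. To remove this loss, we choose the vertex $u$ at random as well.

**Lemma 4.3.** *For every integer $k\ge100$, the pair $z=a^{\binom k2}/k$, $a=(1+1/k)^{1/k}$ is admissible.*

*Proof.* Put $\alpha=\ln a\ge1/(k(k+1))$. Since $z^2=(1+1/k)^k/(k(k+1))$, we have

$$z^2\le e\alpha,\qquad z\le1/60.\tag{3}$$

Define $L(h)=a^h/z$. For positive integers $i$, the inequality $a^i\ge1+1/i$ holds exactly when $i\ge k$. Hence $L(\binom i2)/i$ is minimized at $i=k$, where it equals $1$. Since $\ln L$ is affine,

$$L\!\left(\tbinom i2+\lambda i\right)\ge i^{1-\lambda}(i+1)^\lambda\qquad(i\ge1,\ 0\le\lambda\le1).\tag{4}$$

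**Step 1: easy vertices.** Let $K$ be reduced. If $N(u)=\emptyset$ for some $u$, the left side of (2) is at most $dz^3\le(1-z)\alpha d$, so Rule 1 is valid. If $a^{-d}\le1-z$ for some $u$, then Rule 2 is valid.

We may therefore assume that every vertex has $\alpha d<-\ln(1-z)\le1/59$ and a nonempty $N(u)$. By (3),

$$g:=|N(u)|\ge1,\qquad z^2d<0.047.\tag{5}$$

**Step 2: the rule.** Call an edge *large* if its size is at least three. For each vertex $u$, define

$$b=\sum_{E\ni u\text{ large}}\frac1{|E|},\qquad \beta=\sum_{E\ni u\text{ large}}z^{|E|-1},\qquad w_u=\sqrt{2(g+b)-1},$$

$$\rho=1+\frac1{w_u}\sum_{v\in N(u)}w_v,\qquad y=z\rho.$$

We add a vertex subscript to these quantities when needed. Note that

$$\beta\le z^2d,\qquad\beta\le3z^2b.\tag{6}$$

Give the moves at $u$ the following *local weights*:

- keep $u$: $ya^{-h}$;
- drop $u$: $\max(1-y,0)\,a^{-d}$;
- guess a large edge $E\ni u$: $\min(y,1)\,z^{|E|-1}a^{-d}$.

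The rule multiplies these by $w_u/W$, where $W=\sum_vw_v$, and includes the moves at all vertices.

Fix an independent $X$, and let $Y=X\cup\bigcup_{u\in X}N(u)$. At $u\in X$, the locally weighted gain is at least $y/z=\rho$. At $u\notin Y$, there are two possibilities.

- If $X\cup\{u\}$ is independent, keeping and dropping contribute $y+\max(1-y,0)\ge1$.
- Otherwise some edge $E\ni u$ has $E\setminus\{u\}\subseteq X$, and $E$ is large because $u\notin Y$. Guessing $E$ and dropping contribute $\min(y,1)+\max(1-y,0)=1$.

The total weighted gain is therefore at least

$$\frac1W\left[\sum_{u\in X}\Bigl(w_u+\sum_{v\in N(u)}w_v\Bigr)+\sum_{u\notin Y}w_u\right]\ge1.$$

It remains to show that the local weights at each vertex have a sum $c\le1$.

**Step 3: bounding $\rho$.** Let $\sigma=\sum_{v\in N(u)}(g_v+b_v)$. Each edge meeting $N(u)$ contributes at most $1$ to $\sigma$, except that a two-element edge inside $N(u)$ contributes $2$. There are at most $\min\{\binom g2,\,h-g\}$ such edges, so $\sigma\le h+\min\{\binom g2,\,h-g\}$.

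By Cauchy–Schwarz, $\bigl(\sum_{v\in N(u)}w_v\bigr)^2\le g(2\sigma-g)$. Consequently,

$$(\rho-1)^2\le(1-\theta)F,\qquad\theta=\frac{2b}{2g-1+2b}\ge\frac bd,\tag{7}$$

where $F=\min\{F_1(g),F_2(g)\}$ and

$$F_1(g)=\frac{g(2h+g^2-2g)}{2g-1},\qquad F_2(g)=\frac{g(4h-3g)}{2g-1}.$$

If $2h\le3g^2$, then $F_2(g)\le2h$. Otherwise $g^2(g-2)\le2h(g-1)$, which says that $F_1(g)\le2h$. Thus

$$(\rho-1)^2\le2h.\tag{8}$$

**Step 4: the case $y<1$.** Here

$$1-c=y(1-a^{-h})+a^{-d}\bigl[(1-y)(a^d-1)-y\beta\bigr].$$

By (3) and (6), $a^d-1\ge\alpha d\ge0.36\beta$. The bracket is therefore at least $\beta(0.36-1.36y)$. This proves $c\le1$ when $y\le1/4$.

Suppose $y>1/4$, so that $y-z\ge14y/15$. By (3) and (8),

$$\alpha h\ge\frac{(y-z)^2}{2e}\ge0.16y^2.$$

Using $1-e^{-v}\ge v(1-v/2)$, we get $1-a^{-h}\ge0.147y^2$. The AM–GM inequality gives $3y^3+0.18+0.18\ge1.36y$. Hence, by (5) and (6), the bracket is at least $-3\beta y^3\ge-0.141y^3$. It follows that $1-c\ge0.006y^3>0$.

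**Step 5: the case $y\ge1$.** Here $c\le\rho/L(h)+\beta$. Put $R=1+\sqrt F$, so that $R\ge\rho\ge60$. By (5), (6) and (7),

$$\rho\le1+(R-1)\Bigl(1-\frac\theta2\Bigr)\le R\Bigl(1-\frac b{4d}\Bigr)\le R(1-\beta).$$

It now suffices to prove $R\le L(h)$.

By (8), we can write $h=\binom i2+\lambda i$ with an integer $i\ge8$ and $0\le\lambda<1$. We also have $g\ge2$. Indeed, if $g=1$, then $h$ is the degree of the single neighbor of $u$, and (5) and (8) give $y\le z+\sqrt{0.094}<1$.

*Suppose $g\ge i$.* The factors $g/(2g-1)$ and $4h-3g$ are positive and decreasing on $1\le g\le h$. Hence

$$F\le F_2(i)=i^2\Bigl(1-\frac{4(1-\lambda)}{2i-1}\Bigr),\qquad R\le i+1-(1-\lambda)\frac{2i}{2i-1}.$$

By (4), $L(h)\ge i+1-(1-\lambda)(i+1)\ln(1+1/i)$. Since $(i+1)\ln(1+1/i)\le1+\frac1{2i}\le\frac{2i}{2i-1}$, we obtain $R\le L(h)$.

*Suppose $2\le g\le i-1$.* The function

$$F_1(g)=h+\frac{h-3/8}{2g-1}+\frac{g^2}2-\frac{3g}4-\frac38$$

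is convex, so it is largest at an endpoint. At the endpoints,

$$F_1(2)=\frac{4h}3\le\frac{2i(i+1)}3\le(i-1)^2,$$

$$F_1(i-1)=(i-1)^2+\frac{2(i-1)\lambda i}{2i-3}\le\Bigl(i-1+\frac{\lambda i}{2i-3}\Bigr)^2.$$

Using (4) once more,

$$R\le i+\frac{\lambda i}{2i-3}\le i+\frac{\lambda i}{i+1}\le i+\lambda i\ln(1+1/i)\le L(h).$$

The rule is valid, and Lemma 3.3 completes the proof. ∎

### 4.3 Proof of Theorem 4.1

**Lower bounds.** Let $K$ have at most $m$ edges, each of size at most $r$, with union $U$. Suppose it has $M$ maximal independent subsets of $U$, each of size $r$ and none contained in an edge. For any such set $X$, a query $S$ distinguishes $K$ from $K\cup\{X\}$ only if $S\cap U=X$.

A correct algorithm outputs $K$ with probability at least $2/3$ on input $K$, and at most $1/3$ on input $K\cup\{X\}$. On input $K$ it must therefore ask such a query with probability at least $1/3$. Summing over $X$ gives $Q\ge M/3$.

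For part 1, take $m-x$ edges of size $t$ and $x$ edges of size $t+1$, all disjoint. Then $M=\Phi_1$. For parts 2 and 3, take $r$ disjoint complete graphs, of which $\lfloor\xi\rfloor$ have $k+1$ vertices and the others have $k$. Then $M\ge\max\{k^r,\Phi_2/2\}$.

For the last bound, fix $sr$ disjoint blocks of size $\lfloor n/(sr)\rfloor$, and assign $r$ blocks to each edge. Choosing one vertex per block gives $\lfloor n/(sr)\rfloor^{sr}$ hypergraphs. For fixed coins, an algorithm has at most $2^Q$ outputs, so $2^Q\ge\frac23\lfloor n/(sr)\rfloor^{sr}$.

**Upper bounds: preliminaries.** By Lemma 3.1, we may work on $5(sr)^2$ vertices and allow failure probability $1/5$. Extracting $s$ edges then costs $O(sr\log(sr))$ queries. The stated error terms absorb this cost:

- in part 1, because $r<tm$ and $\Phi_1\ge t^26^{m-2}$;
- in part 2, because $\Phi_2\ge k^r\ge(m/r)^{r/2}\ge mr$;
- in part 3, because $r<s$ and $\kappa\ge2$.

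**Upper bounds in parts 1 and 3.** Fix an admissible pair. When $j\le m$ edges are known, draw and query up to

$$\left\lceil a^jz^{-r}\ln(5\cdot2^{s-j})\right\rceil$$

bins. At the first positive bin, extract a new edge and continue with $j+1$. Stop if no bin is positive or if $s$ edges are known.

By (1), the probability of stopping at stage $j$ while an edge is missing is at most $2^{j-s}/5$. These probabilities sum to at most $1/5$. The number of bins is

$$O\Bigl(a^mz^{-r}\sum_{i=0}^m(i+1)a^{-i}\Bigr).$$

For part 1 we have $t\ge6$, and the pair of Lemma 4.2 has $a>2$ and $a^mz^{-r}=t^mz^{-x}=\Phi_1$. For part 3, use Lemma 3.4 and bound the sum by $s^2$.

**Upper bound in part 2.** Here $a$ is close to $1$, so finding one edge per positive bin would lose a polynomial factor. We instead resolve each positive bin recursively.

We first show that, with $1\le j\le m$ known edges, we can draw a bin containing any given unknown edge with probability at least $1/\psi(j)$, where

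$$\psi(j)=400\,\Phi_2\,(j/m)^{3/2}.$$

Since $k\ge100$, Lemma 4.3 applies, and its pair satisfies $a^mz^{-r}=k^r(1+1/k)^\xi=\Phi_2$. This handles $j>m/16$.

For smaller $j$, apply Lemma 3.4 with $j$ in place of $m$. The corresponding value of $\kappa$ is at most $1+\sqrt{2j/r}$. Writing $j'=\max(j,r)$, the reciprocal of the probability is at most

$$(16j'/r)^{r/2}\le\Phi_2(16j'/m)^{r/2}.$$

If $r\le j\le m/16$, this is at most $64\Phi_2(j/m)^{3/2}$. If $j<r$, it is at most $64\Phi_2m^{-3/2}r^{3/2}2^{3-r}\le\psi(1)$.

Put $T=\ln(5s^3)$. For a positive set $S$ and an integer budget $p\ge1$, define the following procedure.

**Resolve$(S,p)$.**

1. Extract an edge from $S$, and let the local family $K$ consist of this edge.
2. If $|K|=p$, return $K$. Otherwise start a *phase* with $\ell=|K|$ and target $p'=\min(2\ell,p)$.
3. Up to $\lceil T\psi(2\ell)\rceil$ times, draw a bin $I\subseteq S$ for the current $K$ and query it. If it is positive, add the output of Resolve$(I,p'-|K|)$ to $K$. As soon as $|K|=p'$, go to step 2.
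4. If the draws run out before the target is reached, return $K$.

If the full vertex set is negative, we output the empty hypergraph. Otherwise we call Resolve on it with budget $s$.

*Cost.* A bin contains no edge found earlier, so each call extracts a new edge and there are at most $s$ calls. A call that returns $j$ edges draws $O(T\psi(j))$ bins itself, because its values of $\ell$ are distinct powers of two not exceeding $j$.

A child's budget is at most the number of edges its parent already holds. It therefore returns at most half as many edges as its parent does. Calls at depth $i$ thus return disjoint families, each of size at most $s/2^i$. The total number of bins is

$$O\Bigl(T\Phi_2m^{-3/2}\sum_{i\ge0}s\sqrt{s/2^i}\Bigr)=O(\Phi_2\log s).$$

*Correctness.* Say that a phase *overlooks* an edge $X\subseteq S$ if it uses all its draws, $X$ stays outside $K$, and none of its bins contains $X$. While $X\notin K$, each draw contains $X$ with conditional probability at least $1/\psi(2\ell)$. A given phase therefore overlooks $X$ with probability at most $e^{-T}$. There are at most $s^2$ phases and $s$ edges, so with probability at least $4/5$ no edge is overlooked.

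On this event, every call returns either its full budget of edges or all the edges in its set. We prove this by induction from the leaves. If a call returns fewer than $p$ edges, its last phase missed the target. No child in that phase used its full budget, so each returned all the edges in its bin. Any edge still missing would then have been overlooked. Applied to the first call, this shows that the output is $H$. ∎

**Remark 1.** Part 2 needs some lower bound on $m/r$. For even $r\ge4$, take $r/2$ disjoint copies of the hypergraph in Section 3.3. Then $m=3r/2$, and the lower-bound argument gives $Q\ge25^{r/4}/3$, whereas $\Phi_2=24^{r/4}$.

### 4.4 A Variant of CUMIN: Deterministic CUMIN

The same bins give deterministic query bounds, though without the guarantee on running time.

**Theorem 4.4.** *For every admissible $(z,a)$, a deterministic algorithm learns $H$ with $O(\Psi r\log s+sr\log n)$ queries, where $\Psi=a^mz^{-r}$. In particular, one may take $\Psi=\Phi_1$ when $r\ge5m$, and $\Psi=\Phi_2$ when $m\ge5000r$.*

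*Proof.* While at most $m$ edges are known, label their vertices in order of discovery, and regard $K$ as a hypergraph on $[mr]$. Maintain a list that initially holds all subsets of $[mr]$ of size at most $r$. It has at most $(em)^r$ members.

At each step, delete the members that contain a known edge. Choose a maximal independent $I\subseteq[mr]$ containing as many members of the list as possible. By (1) and averaging, it contains at least a $1/\Psi$ fraction of them. Query the vertices with labels in $I$ together with all unlabelled vertices. If the answer is positive, extract a new edge. If it is negative, delete all subsets of $I$ from the list.

Stop when the list is empty or $s$ edges are known. There are at most $1+\Psi r\ln(em)$ negative steps, and the positive steps cost $O(sr\log n)$ queries.

Suppose an edge $X$ is missing at the end, and let $Y$ be the set of labels on its vertices. The set $Y$ contains no known edge, so it was deleted in a negative step with $Y\subseteq I$. At that step, every vertex of $X$ was either unlabelled or had its label in $I$. The query thus contained $X$, a contradiction. ∎

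## 5 Conclusion

We have shown that the classical hard instances for learning a hidden hypergraph are essentially the hardest ones whenever $r\ge5(s-1)$ or $s-1\ge5000r$. The matching algorithm combines singleton signatures with peeling, using bins built from three local moves.

Two questions remain. We do not know whether the factor $\log s$ in the second range is necessary. We also do not determine the base of the exponential when $r$ and $s$ are of the same order, where Remark 1 shows that other hard instances appear.
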